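\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title[Faces of the set of marginals]{On the faces of the set of marginals of shift-invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\I_n$ be the convex set of marginals on $\{-n,\ldots,n\}^d$ of the shift-invariant measures on $\Sigma^{\Z^d}$, where $\Sigma$ is finite and $d\geq2$. Chazottes, Gambaudo, Hochman and Ugalde showed that an effective convex set is a linear image of a face of $\I_n$ once $n$ is large enough in terms of that set, and asked about the faces themselves. We prove that every compact convex set of dimension at most $D-D^{1-c}$, where $D=\dim\I_n$ and $c=c(d)>0$, is affinely isomorphic to an exposed face of $\I_n$. No projection and no computability hypothesis are needed, and the range of dimensions is asymptotically optimal. In the same range, the rational faces are precisely the effective convex sets, up to rational isomorphism.
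\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be an alphabet with $q\geq2$ symbols, and let $\Z^d$ act on $\Omega=\Sigma^{\Z^d}$ by the shifts $(\Theta^ux)_v=x_{u+v}$. An invariant measure, observed through a finite cube, yields a finite list of pattern frequencies, and the possible lists form a convex set. Each face of this set consists of the lists produced by the ground states of some finite-range interaction. For $d=1$ the faces are polytopes. We show here that for $d\geq2$ they take every possible shape, in almost every dimension that the ambient space allows.

We follow the notation of \cite{CGHU}. Put $\Lambda_n=\{-n,\ldots,n\}^d$ and $\Omega_n=\Sigma^{\Lambda_n}$, and let $\pi_n$ denote restriction to $\Lambda_n$, of configurations or of measures. If $\I$ is the set of $\Theta$-invariant probability measures, then $\I_n=\pi_n\I\subseteq\R^{\Omega_n}$. Throughout, $n\geq1$ and
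\[
k=2n+1,\qquad N=|\Omega_n|=q^{k^d},\qquad D=\dim\I_n .
\]

Convex sets are always compact and nonempty. By a \emph{face} of $\I_n$ we mean an exposed face, that is, the zero set in $\I_n$ of an affine function which is nonnegative on $\I_n$. The face is \emph{rational} if the function can be chosen with rational coefficients. A convex set $K\subseteq\R^m$ is \emph{isomorphic} to a face $F$ if $F=\Phi(K)$ for an injective affine map $\Phi:\R^m\to\R^{\Omega_n}$, and \emph{rationally isomorphic} to $F$ if $\Phi$ has rational coefficients. We call $K$ \emph{effective} if it is the intersection of a computable sequence of rational polytopes.

The main theorem of \cite{CGHU} says that, for $d\geq2$, a convex set is effective exactly when it is a rational linear image of a rational face of $\I_n$ for all large $n$. There the map is not required to be injective, and the threshold for $n$ depends on the set. Understanding the faces themselves was left as an open problem. Later, Wang and Navascu\'es \cite{WN} determined some small sets of planar marginals, which turn out to be polytopes. They also showed that for $q\geq2947$ the set of nearest-neighbour marginals has curved boundary pieces and is not semi-algebraic. The related question of extending a given marginal is studied in \cite{Pivato,GKLS}. For zero-temperature limits of Gibbs measures, which are infinite-dimensional objects, there is a realization theorem under computability hypotheses in \cite{GST}.

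Our result is the following.

\begin{thm}\label{thm:main}
For every $d\geq2$ there is $c>0$ such that the following holds for all $q\geq2$ and $n\geq1$. If
\[
1\leq m\leq D-D^{1-c},
\]
then every convex set $K\subseteq\R^m$ is isomorphic to a face of $\I_n$. If $K$ is effective, then it is rationally isomorphic to a rational face of $\I_n$.
\end{thm}

The constant $c$ is small, and the theorem has content only when $N$ is large. It applies to a binary alphabet with $n$ large, and equally to $n=1$ with a large alphabet. Let $m_n$ be the largest $m$ such that every convex set in $\R^m$ is isomorphic to a face of $\I_n$. Trivially $m_n\leq D<N$, and we shall see that $D/N\to1$. Hence:

\begin{cor}\label{cor:asymptotic}
For fixed $d\geq2$ we have $m_n\sim\dim\I_n\sim|\Omega_n|$ as $|\Omega_n|\to\infty$.
\end{cor}

The theorem also removes the projection from the characterization in \cite{CGHU}, and makes the size of the cube depend on the dimension alone.

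\begin{cor}\label{cor:effective}
Let $m$ and $n$ be as in Theorem \ref{thm:main}. A convex set in $\R^m$ is effective if and only if it is rationally isomorphic to a rational face of $\I_n$.
\end{cor}

Let us describe the proof. As in \cite{CGHU}, the source of computation is the simulation theorem for effective subshifts. Three further ingredients are needed.

First, a single interaction of bounded range must be able to specify an arbitrary convex set. In Section \ref{sec:ground} we encode the set in a real number and recover that number from a ground state. For this we use arithmetic tiles in the manner of Kari \cite{Kari} to imitate a one-dimensional lattice gas with balanced ground states \cite{Hubbard,BB}. A different planar finite-range model with a devil's staircase is due to Mi\k{e}kisz \cite{Miekisz}.

Second, the frequencies of the tiles which do the computing are not under our control, and they would add unwanted dimensions to the face. In Section \ref{sec:hide} we make them invisible. The idea of masking by permutations comes from zero-knowledge proofs and private circuits \cite{GMW,ISW}. Here the random masks are replaced by a periodic list of all masks.

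Third, nearly all of $\Omega_n$ must be used to carry data. This is arranged in Section \ref{sec:code}, using a description of $D$ given in Section \ref{sec:dim}. The pieces are assembled in Section \ref{sec:proof}.

We do not determine $m_n$ exactly. A convex set has at most countably many faces of codimension one, so $m_n\leq D-2$ when $D\geq3$. In general convex geometry two extra dimensions can suffice: Grz\k{a}\'slewicz \cite{Grz} found a convex set in $\R^{m+2}$ having a copy of every convex set of $\R^m$ among its sections. Whether $D-m_n$ stays bounded remains open.

\section{The dimension of $\I_n$}\label{sec:dim}

Fix two symbols $0,1\in\Sigma$. For $w\in\Omega_n$ let $\bar w\in\Omega$ be its extension by zeros. Define a vector $\Psi(w)$, indexed by the nonzero patterns $a\in\Omega_n$, by
\[
\Psi(w)_a=\#\{u\in\Z^d:\pi_n\Theta^u\bar w=a\}.
\]

\begin{lem}\label{lem:dim}
The vectors $\Psi(w)$ span a space of dimension $D$, and $D\geq N(1-dq^{-k^{d-1}})$.
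\end{lem}

\begin{proof}
A \emph{cluster} is a pattern on a nonempty subset of $\Lambda_n$ which does not use the symbol $0$. Let $D_0$ be the number of clusters up to translation. The indicators of the cylinders of clusters, together with the constant $1$, form a basis of $\R^{\Omega_n}$. An invariant measure gives equal mass to translates, so $D\leq D_0$.

Repeating $w$ with a large period $p$ on a background of zeros gives a point of $\I_n$ whose coordinates at nonzero patterns are $p^{-d}\Psi(w)$. As $\Psi(0)=0$, the rank of the $\Psi(w)$ is at most $D$.

The number of occurrences of a given cluster in $\bar w$ is a linear function of $\Psi(w)$. Let $w$ run over one cluster from each class, completed by zeros, and order the classes by size. The matrix of occurrence numbers is then triangular with unit diagonal, so the rank is at least $D_0$. Thus all three numbers agree.

Finally, the patterns with a nonzero symbol on each of the $d$ lower sides of $\Lambda_n$ give distinct classes, and at most $dNq^{-k^{d-1}}$ patterns lack this property.
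\end{proof}

Since $d\geq2$, it follows that $D/N\to1$ as $N\to\infty$.

\section{Convex sets and ground states}\label{sec:ground}

A Wang tile is a quadruple of edge colours. A tiling is an array of tiles indexed by $\Z^2$ in which touching edges have equal colours.

\subsection{Adder tiles}

For $s,x,y\in\{0,1\}$ write $s+x+y=2x'+y'$ with $x',y'\in\{0,1\}$. The corresponding \emph{adder tile} has colours $x$ on the west, $x'$ on the east, $(s,y)$ on the south and $(s,y')$ on the north. Its \emph{label} is $\lambda=s+sx\in\{0,1,2\}$, which determines $s$ and $sx$. In a tiling, $s$ is constant on columns. Every sequence $(s_i)_{i\in\Z}$ arises in this way: a quadrant can be filled from arbitrary values of $x$ and $y$ on its west and south sides, and one passes to a limit.

Let $0<\alpha<1$ and $a_j=\lfloor j\alpha\rfloor$. A binary sequence is \emph{$\alpha$-balanced} if, for every $j$, any $j$ consecutive terms have sum $a_j$ or $a_j+1$. An example is $s_i=\lfloor(i+1)\alpha\rfloor-\lfloor i\alpha\rfloor$. Define
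\begin{gather*}
f_\alpha(\lambda)=4sx-A_\alpha s+A'_\alpha,\\
A_\alpha=-2+\sum_{j\geq1}2^{-j}j(2a_j+1),\qquad
A'_\alpha=\sum_{j\geq1}2^{-j}a_j(a_j+1).
\end{gather*}
If $\alpha$ is rational then $a_j$ is an affine function of $j$ on each residue class modulo the denominator, so $f_\alpha$ takes rational values.

\begin{lem}\label{lem:adder}
Consider a stationary random array of adder tiles on $\Z^2$. Let $\lambda$ be the label at the origin, and $\varepsilon$ the probability that the tile there fails to match its east or its north neighbour. Then
\[
\E f_\alpha(\lambda)\geq-16\varepsilon .
\]
If $\varepsilon=0$, then $\E f_\alpha(\lambda)=0$ if and only if $(s_i)$ is almost surely $\alpha$-balanced. In that case the law of $\lambda$ is a vector $\eta_\alpha$ depending only on $\alpha$, which is rational when $\alpha$ is.
\end{lem}

\begin{proof}
Put $\delta_{i,j}=s_{i,j}+x_{i,j}+y_{i,j}-2x_{i+1,j}-y_{i,j+1}$. This vanishes when the tile at $(i,j)$ matches its east and north neighbours, so $\E|\delta_{i,j}|\leq3\varepsilon$. Iterating the definition gives
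\[
x_{0,0}=\sum_{i\geq1}2^{-i}\bigl(s_{-i,0}+y_{-i,0}-y_{-i,1}-\delta_{-i,0}\bigr).
\]
By stationarity, $\E[s_{0,0}(y_{-i,0}-y_{-i,1})]=\E[(s_{0,1}-s_{0,0})y_{-i,1}]$, and this has modulus at most $\varepsilon$. Writing $s_i=s_{i,0}$, we get
\begin{equation}\label{eq:pair}
\Bigl|\E[s_{0,0}x_{0,0}]-\sum_{i\geq1}2^{-i}\E[s_0s_i]\Bigr|\leq4\varepsilon .
\end{equation}
Let $S_j=s_1+\dots+s_j$. Expanding the squares shows that $\sum_j2^{-j}\E S_j^2=2\E s_0+4\sum_i2^{-i}\E[s_0s_i]$. Therefore
\[
4\sum_{i\geq1}2^{-i}\E[s_0s_i]-A_\alpha\E s_0+A'_\alpha
=\sum_{j\geq1}2^{-j}\,\E\bigl[(S_j-a_j)(S_j-a_j-1)\bigr].
\]
Since $S_j$ is an integer, the right side is nonnegative, and it vanishes exactly when the sequence is almost surely $\alpha$-balanced. With \eqref{eq:pair} this proves the first two claims. In the case of equality $\E s=\alpha$ and $4\E[sx]=A_\alpha\alpha-A'_\alpha$, which determines the law of $\lambda$.
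\end{proof}

Averaging a tiling with $\alpha$-balanced columns over large squares shows that the case of equality does occur.

\subsection{A universal effective subshift}

An \emph{inequality} is a function $\phi:\{0,1\}^M\to\Z$, for some $M\geq1$. A probability vector $p$ on $\{0,1\}^M$ \emph{satisfies} it if $\sum_wp(w)\phi(w)\leq0$. Fix a computable list $\phi_1,\phi_2,\ldots$ of all inequalities, and a standard list $Z_0,Z_1,\ldots$ of the recursively enumerable sets. A finite or infinite binary word $\omega=0^e1\omega'$ \emph{activates} $\phi_i$ if $i\in Z_e$ or $\omega'_i=1$. Put $\langle\omega\rangle=\sum_j\omega_j10^{-j}$.

Let $X\subseteq\{0,1,\hat0,\hat1\}^\Z$ be the subshift defined by forbidding the words
\[
\hat s_1w_1\hat s_2w_2\cdots\hat s_jw_j\hat s_{j+1},\qquad w_1,\ldots,w_j\in\{0,1\}^M,\quad M\geq1,
\]
for which some finite $\omega$ activates an inequality $\phi$ on $\{0,1\}^M$ with
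\begin{equation}\label{eq:forbidden}
j\geq10^{|\omega|+1},\qquad
\Bigl|\frac1j\sum_{i=1}^js_i-\langle\omega\rangle\Bigr|\leq\frac{10^{-|\omega|}}2,\qquad
\sum_{i=1}^j\phi(w_i)>2^M\|\phi\|_1 .
\end{equation}
These words are recursively enumerable, so the following applies to $X$.

\begin{thm}[\cite{AS,DRS}, improving \cite{Hochman}]\label{thm:sim}
Let $X$ be a one-dimensional subshift defined by a recursively enumerable set of forbidden words. There are a finite set $T^0$ of Wang tiles and a map $\tau$ from $T^0$ to the alphabet of $X$ with the following property. The images under $\tau$ of the tilings by $T^0$ are exactly the arrays which are constant on columns and have their rows in $X$.
\end{thm}

\subsection{The tiling system $Y$}

Let $C_0$ and $C_1$ be the sets of colours of $T^0$ and of the adder tiles. Put $C=C_0\times C_1$ and $T=C^4$, so that a tile of $T$ has two layers. It is important that $T$ is fixed once and for all.

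Now take $M\geq1$ and a set $W_0\subseteq\{0,1\}^M$ containing $0^M$, and put $L=M+1$. For $u\in\Z^2$ let $T_u\subseteq T$ consist of the tiles with the following properties.
\begin{itemize}
\item The first layer is in $T^0$, and its letter $\tau$ carries a hat exactly when $L\mid u_1$.
\item If $u\in L\Z^2$, the second layer is an adder tile whose bit $s$ satisfies $\tau=\hat s$.
\item If $u\notin L\Z^2$, the second layer has equal colours on opposite edges.
\end{itemize}
A tile of $T_u$ has a \emph{label at $u$}. This is the label of the adder tile if $u\in L\Z^2$, the bit $\tau$ if $L\nmid u_1$, and $0$ otherwise.

If $t$ is a tiling with $t_u\in T_u$ for all $u$, its letters spell a point $\cdots\hat s_0w_0\hat s_1w_1\cdots$ of $X$, with $\hat s_i$ in column $iL$. Its second layer induces on $L\Z^2$ an adder tiling with column bits $s_i$. Let $Y$ be the compact, $L\Z^2$-invariant set of such tilings in which all $w_i$ belong to $W_0$. We write $\lambda_u=\lambda_u(t)$ for the label of $t_u$ at $u$. An \emph{$\alpha$-ground state} is an $L\Z^2$-invariant probability measure $\nu$ on $Y$ with $\int f_\alpha(\lambda_0)\,d\nu=0$.

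\begin{prop}\label{prop:ground}
Let $K$ be a convex set of probability vectors on $W_0$. There is $\alpha\in(0,1)$, rational if $K$ is effective, such that $K$ is the set of laws of $w_0$ under the $\alpha$-ground states.
\end{prop}

\begin{proof}
We first choose an infinite word $\beta=0^e1\beta'$ which activates a family of inequalities on $\{0,1\}^M$ whose set of solutions is $K$. In general, take $Z_e=\emptyset$ and let $\beta'$ mark the inequalities valid on $K$. If $K$ is effective, intersect its approximating polytopes with the probability simplex. The inequalities valid on one of the resulting polytopes are recursively enumerable and define $K$. We let $Z_e$ list them and take $\beta'=000\cdots$. In both cases put $\alpha=\langle\beta\rangle$, which is rational in the second case.

Suppose that $(s_i)$ is $\alpha$-balanced and $j\geq10^{|\omega|+1}$. The average of $j$ consecutive terms is within $10^{-|\omega|}/10$ of $\alpha$, and $\alpha$ is within $10^{-|\omega|}/9$ of the value of the prefix of $\beta$ of length $|\omega|$. Distinct words of that length have values at least $10^{-|\omega|}$ apart. So the middle condition in \eqref{eq:forbidden} holds if and only if $\omega$ is a prefix of $\beta$.

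Let $\nu$ be an $\alpha$-ground state. By Lemma \ref{lem:adder}, $(s_i)$ is almost surely $\alpha$-balanced. If $\beta$ activates $\phi$ then so does one of its prefixes. Hence $\sum_{i=1}^j\phi(w_i)\leq2^M\|\phi\|_1$ almost surely, for all large $j$. Taking expectations and dividing by $j$, we see that the law of $w_0$ satisfies $\phi$. This law is therefore in $K$.

Conversely let $p\in K$. Choose $w_1,w_2,\ldots$ greedily, letting $w_j$ maximize $jp(w)-\#\{i<j:w_i=w\}$. The maximum is positive, so $p(w_j)>0$, and the excesses $\#\{i\leq j:w_i=w\}-jp(w)$ always stay below $1$. They sum to zero, so they also stay above $1-2^M$. A limit of shifts is then a bi-infinite sequence in which any $j$ consecutive terms contain each $w$ a number of times within $2^M$ of $jp(w)$.

Interleave this sequence with an $\alpha$-balanced one. The last condition in \eqref{eq:forbidden} fails for every $\phi$ activated by $\beta$, so we obtain a point of $X$. It lifts to a tiling $t\in Y$. Any limit of the averages of $t$ over large squares in $L\Z^2$ is an $\alpha$-ground state, by Lemma \ref{lem:adder}, and gives $w_0$ the law $p$.
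\end{proof}

\section{Hiding the frequencies of tiles}\label{sec:hide}

We next recode $Y$ so that local statistics reveal nothing but the laws of $w_0$ and of $\lambda_0$, while the system is still defined by local rules. We write $a(i)$ for the $i$-th bit of a word $a$.

\begin{prop}\label{prop:hide}
There are an absolute constant $P$, an alphabet $\Gamma$ of size $O(L^2)$, and a continuous injection $\zeta:Y\to(\Gamma\times W_0)^{\Z^2}$ with the following properties, where $\ell=6PL$ and $S=[-1,\ell-1)^2$.
\begin{enumerate}
\item[(a)] $\zeta\Theta^{Lu}=\Theta^{\ell u}\zeta$. Symbols from a set $\{o_0,o_1,o_2\}\subseteq\Gamma$ occur in $\zeta(t)$ exactly on $(3,3)+\ell\Z^2$, and the one at $(3,3)$ is $o_{\lambda_0}$.
\item[(b)] The $W_0$-component of $\zeta(t)$ equals $w_0$ on a fixed nonempty subset of $S$, and $0^M$ on the rest of $S$.
\item[(c)] The vector counting the $2\times2$ patterns of $\zeta(t)$ with lower left corner in $S$ has the form $U(w_0)+V(\lambda_0)$, for fixed integer-valued functions $U$ and $V$.
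\item[(d)] Let $(\gamma,a)\in(\Gamma\times W_0)^{\Z^2}$. Suppose that each quadruple
\[
\bigl(\gamma_v,\gamma_{v+\e_j},a_v(i),a_{v+\e_j}(i)\bigr)
\]
occurs, with the same $i$ and $j$, at some site of some point of $\zeta(Y)$. Then $(\gamma,a)$ is a translate of a point of $\zeta(Y)$.
\end{enumerate}
\end{prop}

\subsection{The construction}

Let $G$ be the group of permutations of $T$ and put $P=|G|^2$. An Euler circuit in the complete directed graph with loops on $G$ gives a map $\sigma:\Z/P\Z\to G$ such that $(\sigma(i),\sigma(i+1))$ runs once through $G^2$.

We replace each tile $t_u$ by a \emph{block} of $P\times P$ \emph{cells}. The cell $z=(x,y)\in\Z^2$ belongs to the block $u=(\lfloor x/P\rfloor,\lfloor y/P\rfloor)$. Its \emph{address} is $(\bar x,\bar y)=(x,y)\bmod PL$, and its mask and masked tile are
\[
\sigma_z=\sigma(x+y),\qquad\theta_z=\sigma_z(t_u).
\]
The cell is \emph{labelled}, with label $\lambda_u$, if $x\not\equiv-1\pmod P$. We attach to it two relations $R^1_z,R^2_z\subseteq T\times T$.
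\begin{itemize}
\item If $x\not\equiv-1\pmod P$, then $R^1_z$ is the diagonal of the set of tiles in $T_u$ with label $\lambda_u$ at $u$. Otherwise it is the east--west matching relation.
\item If $y\not\equiv-1\pmod P$, then $R^2_z$ is the diagonal of $T$. Otherwise it is the north--south matching relation.
\end{itemize}
The masked relation $I^j_z=(\sigma_z\times\sigma_{z+\e_j})R^j_z$ is a function of the address and the label, and
\begin{equation}\label{eq:gate}
(\theta_z,\theta_{z+\e_j})\in I^j_z\qquad(j=1,2).
\end{equation}

Now we define $\zeta(t)$. The $\Gamma$-component of a site records the coordinates of the site modulo $6$. In addition, for each cell $z$, the following items are stored at the sites $6z+v$.
\[
\begin{array}{l|l}
v&\text{item}\\\hline
\{2,3,4\}^2\quad\text{(the \emph{core})}&\bar x,\ \bar y,\text{ and the label if there is one}\\
(i,0),\ (0,i),\quad-2\leq i\leq4&\theta_z\\
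(4,i),\ (i,2),\quad|i|\leq1&\bar x\\
(2,i),\ (i,4),\quad|i|\leq1&\bar y\\
(4,0),\ (4,1)&I^1_z\\
(0,4),\ (1,4)&I^2_z
\end{array}
\]
Thus masked tiles travel along the lines of a square grid, and the cores lie in the squares of this grid. Neighbouring cores communicate by two bridges across the grid line, one for $\bar x$ and one for $\bar y$. The point of the layout is that no $2\times2$ pattern sees a masked tile together with both coordinates.

The $W_0$-component, which we call the \emph{field}, is constant on each of the vertical strips
\[
\{v\in\Z^2:6Pi-2\leq v_1<6P(i+1)-2\},\qquad i\in\Z .
\]
On the $i$-th strip it is $0^M$ if $L\mid i$, and $w_{\lfloor i/L\rfloor}$ otherwise.

Let $o_\lambda$ be the symbol at the centre of a core with address $(0,0)$ and label $\lambda$. Continuity, injectivity, the bound on $|\Gamma|$, and properties (a) and (b) are immediate.

\subsection{Proof of (c)}

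Each $R=R^j_z$ has the following property: the pairs $(g,g')\in G^2$ which preserve $R$ act transitively on $R$. For the diagonal of a set, use pairs $(g,g)$ with $g$ preserving that set. For a matching relation, identify $C$ with a cyclic group. Then $R$ is a subgroup of $T\times T$ and acts on itself by translations. Consequently, for $(t,t')\in R$, the multiset
\[
\bigl\{\bigl((g\times g')R,\ gt,\ g't'\bigr):(g,g')\in G^2\bigr\}
\]
depends on $R$ but not on $(t,t')$.

Put $\Delta^j_z=(I^j_z,\theta_z,\theta_{z+\e_j})$. As $z$ runs through one column of a block, $R^1_z$ and the two underlying tiles stay fixed, while $(\sigma_z,\sigma_{z+\e_1})$ runs through $G^2$. So the multiset of the triples $\Delta^1_z$ depends only on $R^1_z$. Likewise the multiset of the triples $\Delta^2_z$ along one row of a block depends only on $R^2_z$.

The patterns to be counted have their corners at $6z+(i,j)$, with $z\in[0,PL)^2$ and $-1\leq i,j\leq4$. Fix $(i,j)$ and a block $u$. The table shows that there are three cases.
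\begin{enumerate}
\item $i,j\geq1$. The pattern is a function of the address, the label and the field.
\item $i\geq3$ and $j\leq0$, or $i\leq0$ and $j\in\{1,2\}$. The pattern is a function of $\bar x$, the field and $\Delta^1_z$. The first two are constant along columns, and we sum over each column of the block.
\item $i\leq2$ and $j\leq0$, or $i\leq0$ and $j\geq3$. The pattern lies in the strip of index $u_1$, and is a function of $\bar y$, the field on that strip and $\Delta^2_z$. We sum over each row of the block.
\end{enumerate}
In every case the sum depends only on labels and on the field. The field, and all the labels other than $\lambda_0$, are functions of $w_0$. The label $\lambda_0$ enters only through labelled cells of the block $0$, in cases (1) and (2). Those patterns lie in a strip where the field vanishes, so their contribution does not involve $w_0$. This proves (c). \qed

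\subsection{Proof of (d)}

The hypothesis on neighbouring symbols forces the coordinates modulo $6$ to be consistent. It also forces each item to have a single value on each of the connected sets listed in the table. The bridges force addresses to increase correctly from core to core. After a translation, every cell therefore has its correct address.

The sites $6z+(4,1)$ and $6z+(1,4)$ are adjacent to the core, so $I^1_z$ and $I^2_z$ are the relations prescribed by the address and label. The sites $6z+(4,0)$ and $6z+(0,4)$ enforce \eqref{eq:gate}. It follows that $\sigma_z^{-1}\theta_z$ is constant on each block $u$, that its value $t_u$ lies in $T_u$ and has the displayed label, and that $t$ is a tiling.

Every bit of the field is constant on columns. Along the rows $6\Z+3$, each boundary between strips separates two sites of a core, and is recognized there from the address. So the field can change only at the boundary of a strip whose index is divisible by $L$. Finally, consider the centre of a labelled core in the block $u$. The hypothesis forces the field there to vanish if $L\mid u_1$, and forces its $i$-th bit to equal $\lambda_u$ if $u_1\equiv i\pmod L$ with $1\leq i\leq M$. Hence the field spells the words $w_i(t)$. These words lie in $W_0$, so $t\in Y$, and our configuration is $\zeta(t)$. \qed

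\section{Coding into $\Omega$}\label{sec:code}

In this section $N$ is large, and implied constants depend only on $d$. A \emph{window} is a translate of $\Lambda_n$, or the pattern seen on it. We shall write $\zeta(t)$ in the alphabet $\Sigma$ in such a way that the field appears literally, as the content of a window.

\subsection{Flags and code words}

Fix a large constant $k_0=k_0(d)$.

If $k\geq k_0$, put $g=\lfloor k/30\rfloor-1$ and $b=3(g+1)$. A \emph{flag} is a cube of side $g$ filled with $1$'s. Removing from $[0,b)^d$ the sites with a coordinate divisible by $g+1$ leaves $3^d$ small cubes of side $g$. A \emph{code word} is a pattern on $[0,b)^d$ which vanishes on the removed sites, has a flag on the first small cube, and vanishes at the lowest corner of every other small cube. This leaves $(3^d-1)(g^d-1)\geq\frac34b^d$ free sites.

If $k<k_0$, then $q$ is large. Put $b=1$ and select $\lceil q^{3/4}\rceil$ nonzero symbols. Each of them is both a flag and a code word.

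In both cases $k/b=O(1)$, and there are at least $2^{3B/4}$ code words, where $B=b^d\log_2q$ tends to infinity with $N$. Put $r=\lceil(k+4b-4)/b\rceil$. Since either $b\leq k/10$, or $b=1$ and $k\geq3$, we have
\begin{equation}\label{eq:reach}
(r+3)b\leq2k .
\end{equation}

Let $\mathcal E\subseteq\Omega_n$ be the set of \emph{exceptional} patterns, those containing a flag or a cube of zeros of side $b$. A union bound gives $|\mathcal E|\leq2k^dq^{-g^d}N$ in the first case, where $g\geq k/60$, and $|\mathcal E|\leq3k^dq^{-1/4}N$ in the second. As $k^d\leq\log_2N$, there is $c_1=c_1(d)>0$ with
\begin{equation}\label{eq:exceptional}
|\mathcal E|\leq N^{1-c_1}.
\end{equation}

Write each symbol with $\lceil\log_2q\rceil\leq\frac43\log_2q$ bits, using only zeros for the symbol $0$. This identifies $\Omega_n$ with a subset of $\{0,1\}^M$, where $M=k^d\lceil\log_2q\rceil=O(B)$. Let $W_0$ be the set of patterns in $\Omega_n$ containing no flag. From now on $Y$ and $\zeta$ refer to these $M$ and $W_0$.

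\subsection{Zones}

Divide $\Z^d$ into \emph{pixels}, which are cubes of side $b$. Group the pixels into cubical \emph{zones}, with positions in a zone indexed by $[-J,r+J)^d$. Here $J\geq r$ is a large constant. The pixels in $[0,r)^d$ form the \emph{hole}, and the others are \emph{code pixels}.

A zone will represent a symbol $(\gamma,a)\in\Gamma\times W_0$. Its hole contains the pattern $a$, called the \emph{content}, in a fixed position. The rest of the hole is a margin of zeros, of thickness at least $2b-2$ on every side.

Put $r'=\lceil r/2\rceil$. We record two consequences of \eqref{eq:reach}.
\begin{enumerate}
\item[(W1)] Two pixels whose positions differ by at most $r'$ in each coordinate fit in one window, because $(r'+1)b\leq k$.
\item[(W2)] Any cube of side $b$ in a hole fits in one window together with some code pixel. Indeed, at most $(r-1)b/2$ layers of sites separate it from the nearer of two opposite walls, and $(r-1)b/2+2b\leq k$.
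\end{enumerate}

For each $i\leq M$ we choose a set $Q_i$ of code pixels which will carry a copy of $a(i)$. Split the bits stored in each pixel $z$ of the hole into two halves, as evenly as possible, and assign the halves to the directions $\e_1$ and $\e_2$. Suppose that bit $i$ is stored in $z$ and assigned to $\e_j$. If $z_j<r/2$, its \emph{ray} consists of the pixels $z-r'\e_j,z-2r'\e_j,\ldots$ of the zone, and we pick $\xi_i\in[-J,0)$. Otherwise its ray is $z+r'\e_j,z+2r'\e_j,\ldots$, and we pick $\xi_i\in[r,r+J)$. We arrange that no value is picked more than $\lceil M/J\rceil$ times.

Let $Q_i$ consist of the ray and of all pixels having some coordinate equal to $\xi_i$. It avoids the hole. Every pixel of $Q_i$ is joined to $z$ by a chain in $Q_i$ whose steps are as in (W1). Moreover, any two adjacent zones contain a pair of adjacent pixels, one in each zone, which both belong to $Q_i$.

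Rays which start from different pixels, or go in different directions, are disjoint. So, if $J$ is large enough, the number of sets $Q_i$ containing a given pixel is at most
\[
\tfrac23B+1+d\lceil M/J\rceil\leq\tfrac{17}{24}B+O(1).
\]
The \emph{record} of a code pixel consists of its position $z$ in the zone, the symbol $\gamma$, and the bits $a(i)$ with $z\in Q_i$. It takes at most $\frac{17}{24}B+O(\log B)\leq\frac34B$ bits. We may therefore assign distinct code words to all possible records, and we fill each code pixel with the word of its record.

For $t\in Y$, let $E(t)\in\Omega$ be the configuration whose zone with index $u\in\Z^d$ represents $\zeta(t)_{(u_1,u_2)}$. The map $E$ is continuous and injective.

In $E(t)$, code words occur only on code pixels. This is clear if $b=1$. Otherwise, the small cubes and the contents are separated from each other by zeros, so a flag lies in just one of them. It must then fill the first small cube of a code pixel.

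Call a window \emph{bad} if it contains a code word but occurs in no $E(t)$.

\begin{lem}\label{lem:rigid}
If $x\in\Omega$ contains a code word and has no bad window, then $x$ is a translate of some $E(t)$.
\end{lem}

\begin{proof}
A window of $x$ containing a code word coincides with a window of some $E(t)$, where this word occupies a code pixel. The position in its record then tells us how pixels, holes and zones lie in that window. Adjacent pixels fit in a window, and the code pixels form a connected set. It follows that $x$ is divided into zones, that each code pixel carries a record with the correct position, and that $\gamma$ is constant on each zone.

By (W2) the margins vanish and the contents have no flags. By (W1), applied along chains, every pixel of $Q_i$ carries the $i$-th bit of the content. Thus each zone represents a symbol of $\Gamma\times W_0$. Finally, look at a window containing two adjacent pixels of $Q_i$ from adjacent zones. We find that the symbols are constant in the directions $\e_3,\ldots,\e_d$, and that they satisfy the hypothesis of Proposition \ref{prop:hide}(d) in the other two.
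\end{proof}

\subsection{Counting windows}

Let $H(t)\in\Z^{\Omega_n}$ count the windows of $E(t)$ whose lowest corner lies in a zone with index in $S\times\{0\}^{d-2}$.

\begin{lem}\label{lem:count}
There are integer vectors $U'(w),V'(\lambda)$ and an integer $N_1\geq1$ such that $H(t)=U'(w_0)+V'(\lambda_0)$, and such that
\[
U'(w)_a=N_1\Psi(w)_a,\qquad V'(\lambda)_a=0\qquad\text{for all }a\notin\mathcal E .
\]
\end{lem}

\begin{proof}
A window meets at most two zones in each direction. So $H(t)$ is a linear function, with integer coefficients, of the vector in Proposition \ref{prop:hide}(c). This gives the required form on the exceptional coordinates.

A window meets at most one hole. Unless it lies within distance $2b-2$ of a content, it contains an entire pixel disjoint from all contents. That pixel is a code word or is filled with zeros, so the window is exceptional. Likewise, a window of $\bar w$ is exceptional unless it lies within distance $2b-2$ of $\Lambda_n$. Hence the non-exceptional windows near a content $w$ are exactly those of $\bar w$. By Proposition \ref{prop:hide}(b), $H(t)_a=N_1\Psi(w_0)_a$ for $a\notin\mathcal E$, where $N_1$ is the size of the subset mentioned there.
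\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We keep the setting of Section \ref{sec:code}. Put $v_j=\ell(r+2J)b\,\e_j$ for $j=1,2$, and $v_j=(r+2J)b\,\e_j$ for $j\geq3$. These vectors generate a lattice $\mathcal L$, with a fundamental box $\Pi$, and we let $\rho=1/|\Pi|$. For an $L\Z^2$-invariant measure $\nu$ on $Y$, the measure
\[
\mu_\nu=\rho\sum_{u\in\Pi}\Theta^u_*E_*\nu
\]
belongs to $\I$, and $\pi_n\mu_\nu=\rho\int H\,d\nu$.

\subsection{An exposing function}

The next proposition is where the error term in Lemma \ref{lem:adder} is used. It shows that breaking the rules of the construction cannot lower the energy.

\begin{prop}\label{prop:expose}
For every $\alpha\in(0,1)$ there is $h:\Omega_n\to\R$, rational if $\alpha$ is, such that $\int h\circ\pi_n\,d\mu\geq0$ for all $\mu\in\I$. Equality holds exactly when $\mu=\mu_\nu$ for an $\alpha$-ground state $\nu$.
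\end{prop}

\begin{proof}
Place the zones so that $[0,b)^d\subseteq\Lambda_n$ is the lowest pixel of the zone $(3,3,0,\ldots,0)$. Let $O_\lambda$ be the set of $x\in\Omega$ which have on $[0,b)^d$ a code word recording the lowest position and the symbol $o_\lambda$. Put $O=O_0\cup O_1\cup O_2$. By Proposition \ref{prop:hide}(a), $E(t)\in O_{\lambda_0(t)}$, and $\Theta^uE(t)\in O$ if and only if $u\in\mathcal L$.

Let $f$ equal $f_\alpha(\lambda)$ on $O_\lambda$ and $0$ outside $O$. Let $\mathcal B$ be the set of $x$ for which $\pi_nx$ is bad. For a large integer $\kappa$, define
\[
h=\rho-1_O+f+\kappa1_{\mathcal B}.
\]
This is a function of $\pi_nx$, and it is rational if $\alpha$ is.

Since $E$ is a continuous injection of a compact set, there is a function $\operatorname{ad}(x)$, depending on finitely many coordinates, such that $\operatorname{ad}(E(t))$ is the adder tile of $t$ at the origin. Fix a large $R$, and let $\mathcal G\subseteq O$ be the set of $x$ which agree on $\Lambda_R$ with some $E(t)$. If $R$ is large enough then:
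\begin{enumerate}
\item the sets $\Theta^u\mathcal G$, $u\in\Pi$, are disjoint;
\item if $x\in\mathcal G$ and $j\in\{1,2\}$, then $\Theta^{\pm v_j}x\in O$, and $\operatorname{ad}(x)$ matches $\operatorname{ad}(\Theta^{v_j}x)$ in direction $\e_j$;
\item on $\mathcal G$, $f$ is the value of $f_\alpha$ at the label of $\operatorname{ad}(x)$.
\end{enumerate}
By Lemma \ref{lem:rigid}, every point of the clopen set $O\setminus\mathcal G$ has a bad window. By compactness it has one within a bounded distance of the origin. So there is $\kappa_1$ such that, for all $\mu\in\I$,
\[
\delta:=\mu(O\setminus\mathcal G)\leq\kappa_1\mu(\mathcal B).
\]

Let $x$ have law $\mu$. Independently, let $t^*$ be a stationary random adder tiling for which $f_\alpha$ has mean zero. Form a stationary array on $\Z^2$ as follows. At $u$, put $\operatorname{ad}(\Theta^{u_1v_1+u_2v_2}x)$ if $\Theta^{u_1v_1+u_2v_2}x\in\mathcal G$, and put $t^*_u$ otherwise. By independence and (3), the mean of $f_\alpha$ for this array is $\int_{\mathcal G}f\,d\mu$.

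By (2), two neighbouring tiles can fail to match only if exactly one of the two corresponding points is in $\mathcal G$, and the other is then in $O\setminus\mathcal G$. The probability of a mismatch to the east or north is thus at most $4\delta$. Lemma \ref{lem:adder} gives $\int_{\mathcal G}f\,d\mu\geq-64\delta$, and (1) gives $\mu(\mathcal G)\leq\rho$. Now
\[
\int h\,d\mu\geq\bigl(\rho-\mu(\mathcal G)\bigr)+\Bigl(\int_{\mathcal G}f\,d\mu+64\delta\Bigr)+\kappa\mu(\mathcal B)-(65+\|f\|_\infty)\delta .
\]
Take $\kappa\geq1+(65+\|f\|_\infty)\kappa_1$. Then $\int h\,d\mu\geq\mu(\mathcal B)\geq0$.

If equality holds, then $\mu(\mathcal B)=\delta=0$, $\mu(O)=\rho$ and $\int f\,d\mu=0$. By Lemma \ref{lem:rigid}, almost every point of $O$ lies in $E(Y)$. The $|\Pi|$ disjoint translates of $E(Y)$ therefore have total mass one. So $\mu=\mu_\nu$ for an $L\Z^2$-invariant $\nu$, and $\int f\,d\mu=0$ says that $\nu$ is an $\alpha$-ground state. Conversely, for such $\nu$ we have $\mu_\nu(\mathcal B)=0$, $\mu_\nu(O)=\rho$ and $\int f\,d\mu_\nu=0$.
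\end{proof}

\subsection{The shape of the face}

By Lemma \ref{lem:dim}, the matrix with rows $\Psi(w)$ has rank $D$. Delete the rows with $w\notin W_0$, all of which are exceptional, and the columns indexed by $\mathcal E$. The rank drops by at most $2|\mathcal E|$. By Lemma \ref{lem:count} there is then a set $W\subseteq W_0$ with $|W|\geq D-2|\mathcal E|$ such that the vectors $U'(w)$, $w\in W$, are linearly independent.

Take $c<c_1$. By \eqref{eq:exceptional}, and because $D/N\to1$, we have $|W|-1\geq D-D^{1-c}$ whenever $N$ is large. Only finitely many pairs $(q,n)$ are left out. We decrease $c$ so that $D-D^{1-c}<1$ for each of them, and then there is nothing to prove for these pairs.

Let $K\subseteq\R^m$ with $m\leq D-D^{1-c}$. There is an injective rational affine map $\iota:\R^m\to\R^W$ which sends $K$ into the probability simplex, and $\iota K$ is effective if $K$ is. Apply Proposition \ref{prop:ground} to $\iota K$ to get $\alpha$, and Proposition \ref{prop:expose} to get $h$. The face of $\I_n$ exposed by $h$ consists of the marginals $\pi_n\mu_\nu$, where $\nu$ is an $\alpha$-ground state. If $w_0$ has law $p$ under $\nu$, then Lemmas \ref{lem:adder} and \ref{lem:count} give
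\[
\pi_n\mu_\nu=\Phi_\alpha(p):=\rho\sum_{w\in W}p(w)U'(w)+\rho\sum_\lambda\eta_\alpha(\lambda)V'(\lambda).
\]
The laws $p$ which occur are exactly the points of $\iota K$. So the face is $\Phi_\alpha(\iota K)$, and $\Phi_\alpha\circ\iota$ is an injective affine map. If $K$ is effective then $\alpha$ is rational, and so are $h$, $\eta_\alpha$ and $\Phi_\alpha$. This proves Theorem \ref{thm:main}. \qed

\medskip

Corollary \ref{cor:asymptotic} follows from the theorem and Lemma \ref{lem:dim}.

\begin{proof}[Proof of Corollary \ref{cor:effective}]
One direction is contained in Theorem \ref{thm:main}. For the other, recall from \cite{CGHU} that $\I_n$ is effective: it is the intersection of the projections of the polytopes of locally invariant measures on larger cubes. Intersect these projections with the rational affine subspace defining a face, and pull them back by an injective rational affine map. The result is again a computable sequence of rational polytopes, and its intersection is the preimage of the face.
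\end{proof}

\end{document}
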